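\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\bd}{\partial}

\begin{document}

\title{Hyperbolic 3-manifolds without strongly irreducible Heegaard splittings.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper constructs closed orientable hyperbolic 3-manifolds in which every Heegaard splitting, of every genus, is weakly reducible. This answers a question of Agol, who asked whether Haken hyperbolic 3-manifolds have strongly irreducible splittings. It is shown that a manifold has no such splitting if it contains two suitably placed copies of a certain tangle exterior, and that this property survives most Dehn fillings. Infinitely many examples are given with any prescribed first homology group.
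\end{abstract}

\maketitle

\section{Introduction}

A Heegaard splitting is strongly irreducible if every meridian disk on one side meets every meridian disk on the other. A. Casson and C. Gordon \cite{CG} showed that every irreducible splitting of a closed non-Haken manifold is strongly irreducible. Many Haken manifolds also have such splittings, in some cases of arbitrarily large genus, see \cite{MSS}. I. Agol asked whether Haken hyperbolic 3-manifolds have strongly irreducible Heegaard splittings \cite[Problem 8.1]{DHM}. A positive answer would mean that every closed orientable hyperbolic 3-manifold has one. In this paper it is shown that the answer is no.

Section \ref{sec:prelim} fixes the terminology and states the results on Heegaard splittings and Dehn filling that are quoted later.

Section \ref{sec:tangle} deals with the exterior $Y$ of a six crossing tangle, together with a pants decomposition of $\bd Y$. Two properties are established. The group $\pi_1(Y)$ does not embed in the fundamental group of a compression body, and an incompressible surface in $Y$ that misses the pants curves is boundary parallel.

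Section \ref{sec:blocks} has two parts. A $\pi_1$-injective copy of $Y$ whose pants curves lie in the boundary of the ambient manifold is called a block. The first part shows that a manifold with two disjoint blocks has no strongly irreducible splitting. The second carries this over to Dehn fillings.

In section \ref{sec:examples} tangle exteriors are glued together to give one-cusped hyperbolic manifolds with two disjoint blocks. This leads to the main theorem:

\begin{theorem}\label{thm:main}
Let $G$ be a finitely generated abelian group. There are infinitely many closed orientable hyperbolic 3-manifolds $M$ with $H_1(M;\Z)\cong G$ such that every Heegaard splitting of $M$ is weakly reducible.
\end{theorem}

Equivalently, every splitting of $M$ has distance at most one in the sense of J. Hempel \cite{He}. These manifolds are Haken by the theorem of Casson and Gordon, which gives:

\begin{corollary}
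There are closed Haken hyperbolic 3-manifolds, including infinitely many integral homology spheres, that have no strongly irreducible Heegaard splitting.
\end{corollary}

The closest earlier results concern manifolds glued along an incompressible surface by a complicated map. When the surface is a torus, D. Bachman, S. Schleimer and E. Sedgwick \cite{BSS} showed that every splitting is weakly reducible, but their manifolds are of course not hyperbolic. When the surface has higher genus the manifold can be hyperbolic, and the work of M. Lackenby \cite{La} and T. Li \cite{Li} excludes strongly irreducible splittings up to a genus that depends on the gluing map. The point of theorem \ref{thm:main} is that all genera are excluded in a single hyperbolic manifold.

A surface of genus two carries too many curves for the arguments used with tori. The way round this is to put a pants decomposition of the surface on a cusp, so that a closed surface can meet it in only three essential isotopy classes of curves. The cusp is then filled using a theorem of Y. Rieck and E. Sedgwick \cite{RS1}, which has no restriction on genus. Pairs of pants and generic fillings were used by Agol \cite{Ag} to control closed incompressible surfaces. Comparing a sweepout with an incompressible surface, as we do in theorem \ref{thm:twoblocks}, is a standard technique, see for example \cite{BSS} and \cite{KQ}.

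\section{Definitions and preliminaries}\label{sec:prelim}

All 3-manifolds and surfaces are smooth, compact and orientable, and corners are rounded without comment. Unless stated otherwise, 3-manifolds are connected, while surfaces are properly embedded and may be disconnected. A regular neighbourhood of $A$ is written $n(A)$. Homology has integer coefficients. For background see W. Jaco \cite{Ja}.

A surface is \textbf{incompressible} if it has no compressing disk and no component is a sphere or a disk. By the loop theorem each component is then $\pi_1$-injective. A connected surface $Q\subset X$ is \textbf{boundary parallel} if it cuts off a \textbf{product region} between $Q$ and a subsurface of $\bd X$. We will use the following result of F. Waldhausen \cite[Proposition 3.1 and Corollary 3.2]{Wa1}. If $F$ is not a sphere, then a connected incompressible surface in $F\times I$ whose boundary, possibly empty, lies in $F\times\{0\}$ is parallel to a subsurface of $F\times\{0\}$.

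\begin{lemma}\label{lem:collar}
Let $X$ be a 3-manifold with non-empty connected boundary which is not a handlebody. Let $Q\subset X$ be an incompressible surface whose components are all boundary parallel. Then any two of their product regions are nested or disjoint. Moreover there is a component $X'$ of $X$ cut along $Q$ and a homeomorphism $h:X\to X'$, isotopic to the identity through embeddings in $X$, such that each point of $\bd X$ is either fixed by $h$ or sent into $Q$.
\end{lemma}

\begin{proof}
A component of $Q$ cannot have product regions on both sides, for then $X$ would be a handlebody or would have two boundary components. Let $Q_1$ and $Q_2$ be components with product regions $R_1$ and $R_2$. If $Q_1\subset R_2$, then by Waldhausen's result $Q_1$ cuts off a product region inside $R_2$, and so $R_1\subset R_2$. If $Q_1\not\subset R_2$ and $Q_2\not\subset R_1$, then $R_1$ and $R_2$ are disjoint. The map $h$ is obtained by pushing $\bd X$ across the maximal product regions.
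\end{proof}

\subsection{Heegaard splittings.}

A \textbf{compression body} $V$ is a handlebody, or a connected manifold obtained from $\bd_-V\times I$ by attaching 1-handles to $\bd_-V\times\{1\}$. Here $\bd_-V$ is a closed surface with no sphere components, and it is empty for a handlebody. The rest of the boundary is $\bd_+V$. A \textbf{meridian} of $V$ is an essential simple closed curve in $\bd_+V$ that bounds a disk in $V$.

A \textbf{Heegaard splitting} $X=V\cup_SW$ is a decomposition into two compression bodies with $S=\bd_+V=\bd_+W$. A meridian of $S$ is a meridian of $V$ or of $W$.

\begin{defn}
The splitting $V\cup_SW$ is \textbf{weakly reducible} if some meridian of $V$ is disjoint from some meridian of $W$. Otherwise it is \textbf{strongly irreducible}.
\end{defn}

\begin{theorem}[Casson and Gordon \cite{CG}]\label{thm:CG}
If $X=V\cup_SW$ is strongly irreducible and both $V$ and $W$ have meridians, then $\bd X$ has no compressing disk in $X$.
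\end{theorem}

\subsection{Dehn filling.}

We call $N$ a \textbf{one-cusped hyperbolic manifold} if $\bd N$ is a torus and the interior of $N$ has a complete hyperbolic metric of finite volume. The filling of $N$ along a slope $\alpha$ is $N(\alpha)$, and its \textbf{core} is the core of the attached solid torus. The minimal intersection number of two slopes is $\Delta(\alpha,\beta)$. A \textbf{boundary slope} is the slope of a connected incompressible surface in $N$ that has non-empty boundary and is not a boundary parallel annulus. Such a surface is automatically boundary incompressible.

\begin{theorem}\label{thm:quoted}
Let $N$ be a one-cusped hyperbolic manifold.
\begin{enumerate}
\item \emph{(W. Thurston \cite{Th})} For all but finitely many $\alpha$ the manifold $N(\alpha)$ is hyperbolic and the core is isotopic to a geodesic. The length of this geodesic tends to zero along any sequence of distinct slopes.
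\item \emph{(A. Hatcher \cite{Ha})} There are only finitely many boundary slopes.
\item \emph{(Rieck and Sedgwick \cite{RS1})} For all but finitely many $\alpha$ the core is isotopic into every Heegaard surface of $N(\alpha)$.
\end{enumerate}
\end{theorem}

Note that the finite set in part (3) depends only on $N$, and not on the genus of the Heegaard surface.

\section{The tangle exterior}\label{sec:tangle}

Let $B$ be a 3-ball with the usual four marked points NW, NE, SW and SE on its boundary. Place two vertical columns side by side in $B$, each made of two strands with three right-handed half twists. Join the two inner top ends to each other and the two inner bottom ends to each other, and run the four outer ends to the marked points. This is the Montesinos tangle $t$ with fractions $(1/3,1/3)$. It consists of an arc $t_1$ from NW to NE and an arc $t_2$ from SW to SE.

Let $Y=\overline{B-n(t)}$. Then $\bd Y$ is a connected surface of genus two and $Y$ is irreducible. For $j=1,2$ let $A_j\subset\bd Y$ be the annulus around $t_j$ and let $c_j$ be its core. Let $c_3\subset\bd B$ be the equator, which separates NW and NE from SW and SE, and let $A_3$ be a thin annulus around it. Put $\C=c_1\cup c_2\cup c_3$ and $A=A_1\cup A_2\cup A_3$. The closure of $\bd Y-A$ consists of two pairs of pants. The upper one, $P^+$, has two boundary curves on $A_1$ and one on $A_3$. The lower one, $P^-$, has two on $A_2$ and one on $A_3$.

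The curves $c_1$ and $c_2$ form a basis of $H_1(Y)\cong\Z^2$. The curve $c_3$ separates $\bd Y$, so it is null-homologous.

\subsection{The fundamental group.}

\begin{lemma}\label{lem:group}
The group $\pi_1(Y)$ is not isomorphic to a subgroup of the fundamental group of a compression body. In particular $Y$ is not a handlebody.
\end{lemma}

\begin{proof}
For $x\in(\Z/3)^2$ let $r_x$ be the involution $y\mapsto 2x-y$ of $(\Z/3)^2$. These involutions generate a group $D$ of order 18, in which the other nine elements are translations. Two of the $r_x$ generate a subgroup of order at most 6. Any generating pair for $D$ could be changed into a pair of the $r_x$, so $D$ needs three generators.

We label the arcs of the diagram of $t$ by points $x$ and send the corresponding Wirtinger generators to $r_x$. Passing through a half twist replaces the labels $(x,y)$ by $(y,2y-x)$, or does the inverse of this. Three half twists therefore restore the labels. So we can label both ends of the left column by $(x,y)$ and both ends of the right column by $(y,z)$, for any $x$, $y$ and $z$. Taking three points not on a line gives a surjection $\pi_1(Y)\to D$. Thus $\pi_1(Y)$ is not generated by two elements.

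The fundamental group of a compression body is a free product of a free group and closed orientable surface groups. By the Kurosh subgroup theorem the same is true of each finitely generated subgroup. If such a group has abelianisation $\Z^2$, then it is free of rank two or is $\Z^2$. Either way it is generated by two elements, so it is not $\pi_1(Y)$.
\end{proof}

\subsection{Incompressible surfaces.}

Let $Z$ be the double cover of $B$ branched over $t$ and let $\iota$ be the covering involution. Then $Z$ is Seifert fibered over a disk with two exceptional fibers of order three, see \cite{Mo}. It is irreducible, its boundary is an incompressible torus and $\pi_1(Z)$ is not abelian. The equator $c_3$ lifts to two parallel essential curves in $\bd Z$. Let $\sigma$ be their slope.

\begin{lemma}\label{lem:seifert}
A connected incompressible surface in $Z$ which is closed or has boundary of slope $\sigma$ is a boundary parallel torus or annulus.
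\end{lemma}

\begin{proof}
The filling $Z(\sigma)$ is the double branched cover of the link obtained by joining NW to NE and SW to SE outside $B$. This is the $(2,6)$ torus link, so $H_1(Z(\sigma))$ has order 6. It follows that $\sigma$ has infinite order in $H_1(Z)$. It also follows that $\sigma$ is not the fiber slope, as filling along the fiber gives a connected sum of two lens spaces of order three.

A connected incompressible surface in $Z$ is a boundary parallel annulus or is isotopic to a vertical or horizontal surface, see \cite[Chapter VI]{Ja}. A horizontal surface has non-empty, coherently oriented boundary, so its slope has finite order in $H_1(Z)$. A vertical annulus has the fiber slope. An incompressible vertical torus lies over a curve that encloses both cone points, and so is boundary parallel.
\end{proof}

\begin{lemma}\label{lem:parallel}
Every connected incompressible surface in $Y$ that is disjoint from $\C$ is boundary parallel.
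\end{lemma}

\begin{remark}
The surface may be closed. The proof uses surgery along annuli that run to the strings, as in W. Menasco \cite{Me}, and then lifts to the branched cover, as in Gordon and R. Litherland \cite{GL}. For related results on Montesinos links and tangles see \cite{Oe} and \cite{Wu}.
\end{remark}

\begin{proof}
Suppose not, and choose a counterexample $Q$ for which $3g+b$ is least, where $g$ is the genus and $b$ is the number of boundary curves. Each curve of $\bd Q$ is essential in $\bd Y$ and misses the pants decomposition $\C$. So after an isotopy each is a core curve of one of the annuli $A_j$.

First we show that there is no annulus $R\subset Y$ with boundary curves $\gamma=R\cap Q$ and $\gamma'=R\cap\bd Y$, such that $\gamma$ is essential and not boundary parallel in $Q$ and $\gamma'$ is a core curve of $A_1$ or $A_2$. Given such an annulus, remove a neighbourhood of $\gamma$ from $Q$ and add two parallel copies of $R$. Call the result $Q'$. Each component of $Q'$ is homotopic to a component of $Q$ cut along $\gamma$. Hence it is incompressible and has a smaller value of $3g+b$. Its boundary can be kept off $\C$, so it is boundary parallel. By lemmas \ref{lem:group} and \ref{lem:collar}, $Q'$ lies in a collar of $\bd Y$. Now $Q$ is isotopic to the union of $Q'$ and the annulus in $\bd Y$ between the two copies of $\gamma'$, with this annulus pushed slightly into $Y$. Thus $Q$ can also be moved into the collar. By Waldhausen's result it is boundary parallel, a contradiction.

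Next cap off each curve of $\bd Q$ in $A_1\cup A_2$ by a disk in $n(t)$ that meets $t$ once. This gives a surface $\hat Q\subset B$ transverse to $t$. Its preimage $\tilde Q\subset Z$ is closed or has boundary of slope $\sigma$. We claim that $\tilde Q$ has no compressing disk. Otherwise, by the equivariant loop theorem \cite{MY}, \cite{GL}, it has a compressing disk $D$ such that $\iota(D)=D$ or $\iota(D)\cap D=\emptyset$. If $\iota$ acts on $D$ as a reflection then it interchanges the sides of $D$, and we replace $D$ by a parallel copy that is disjoint from its image. So we can assume that $D$ projects to an embedded disk $E\subset B$ with $E\cap\hat Q=\bd E$, which is disjoint from $t$ or meets it transversely in one interior point. We may take $n(t)$ to be thin compared with $E$.

If $E$ misses $t$, then $\bd E$ bounds a disk in $Q$. This lifts to a disk in $\tilde Q$ bounded by $\bd D$, which is impossible. If $E$ meets $t$ once, then $E\cap Y$ is an annulus from $\bd E$ to a core curve of $A_1$ or $A_2$. So $\bd E$ is non-zero in $H_1(Y)$ and hence essential in $Q$. By the first step it is parallel in $Q$ to a curve of $\bd Q$. This curve is not in $A_3$, because $c_3$ is null-homologous. Therefore $\bd E$ bounds a disk in $\hat Q$ that meets $t$ once. The preimage of this disk is a disk in $\tilde Q$ bounded by $\bd D$, which is again impossible. This proves the claim.

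No component of $\tilde Q$ is a disk, as $\bd Z$ is incompressible. By lemma \ref{lem:seifert} each component is therefore a sphere, a boundary parallel torus or a boundary parallel annulus. So it cuts off a ball or a product region. This region has abelian fundamental group, while the other side carries $\pi_1(Z)$. In particular the region is unique. There are now two cases.

Suppose that $\tilde Q$ has two components, with regions $U$ and $\iota(U)$. Then $\hat Q=Q$ is disjoint from $t$. Neither region contains the other, because $\iota$ is an involution. Neither contains the complement of the other, because $\pi_1(Z)$ is not abelian. So they are disjoint, and $U$ projects homeomorphically to a region in $B-t$. As $Q$ is not a sphere, this is a product region between $Q$ and $\bd Y$.

Suppose that $\tilde Q$ is connected, so that its region $U$ is invariant. If $U$ is a ball, then $t$ meets the ball $U/\iota$ in one unknotted arc, by \cite{Wa2}. Thus $Q$ is an annulus parallel into $A_1$ or $A_2$. Otherwise $U\cong\tilde Q\times I$ and $\iota$ preserves each end. Such an action is conjugate to the product of an involution of $\tilde Q$ with the identity \cite[Theorem 8.1]{MS}. Hence $U/\iota\cong\hat Q\times I$, and $t$ meets it in vertical arcs. Removing $n(t)$ leaves a product region between $Q$ and a subsurface of $\bd Y$.

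In both cases $Q$ is boundary parallel, contrary to its choice.
\end{proof}

\begin{corollary}\label{cor:incompressible}
The surface $\bd Y$ is incompressible in $Y$, and so are $P^+$ and $P^-$.
\end{corollary}

\begin{proof}
Compress a parallel copy of $\bd Y$ inwards as far as possible. Since $Y$ is irreducible and is not a handlebody, some component of the result is a closed incompressible surface. By lemma \ref{lem:parallel} it is parallel to $\bd Y$.
\end{proof}

\section{Blocks and Heegaard splittings}\label{sec:blocks}

\begin{defn}
A \textbf{block} in a 3-manifold $X$ is the image of a $\pi_1$-injective embedding $e:Y\to X$ such that $e^{-1}(\bd X)=A$.
\end{defn}

The frontier of a block is $e(P^+\cup P^-)$. By corollary \ref{cor:incompressible} this is an incompressible surface in $X$. If a $\pi_1$-injective embedding only satisfies $e(A)\subset\bd X$, then it can be shrunk to a block by pushing the interiors of $P^+$ and $P^-$ into $Y$.

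\subsection{Manifolds with boundary.}

\begin{lemma}\label{lem:meridian}
Let $Y_1$ be a block in $X$, with frontier $P$. If $X=V\cup_SW$ is a Heegaard splitting and $S$ is transverse to $P$, then $S\cap Y_1$ contains a meridian of $S$.
\end{lemma}

\begin{proof}
Suppose not. Among the surfaces isotopic to $S$ that are transverse to $P$ and have no meridian in $Y_1$, choose $S$ to meet $P$ in the fewest curves.

Assume that some curve of $S\cap P$ is inessential in $P$, and let $E'\subset P$ be an innermost disk. Then $E'$ lies in one of the compression bodies. As $\bd E'$ is not a meridian, it bounds a disk $E\subset S$. Compression bodies are irreducible, so $E\cup E'$ bounds a ball whose interior misses $S$. Isotope $E$ across this ball to $E'$ and then slightly off $P$. The new surface meets $P$ in fewer curves. Its intersection with $Y_1$ is $(S-E)\cap Y_1$, possibly with one boundary curve capped off by a disk, and so contains no meridian. This contradicts the choice of $S$.

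Thus every curve of $S\cap P$ is essential in $P$, hence in $X$, and hence in $S$. It follows that $S\cap Y_1$ has no disk components, and that each curve which is essential in $S\cap Y_1$ is essential in $S$. Also $S$ is not a sphere, as $X$ has boundary. The boundary of a compressing disk for $S\cap Y_1$ in $Y_1$ would be a meridian. So $S\cap Y_1$ is empty or incompressible in $Y_1$.

The surface $S$ is disjoint from $\bd X$, so it misses the curves $\C$ of the block. By lemma \ref{lem:parallel} every component of $S\cap Y_1$ is boundary parallel in $Y_1$. By lemma \ref{lem:collar} the inclusion of $Y_1$ is then homotopic to a map into $V$ or into $W$. As $\pi_1(Y_1)$ injects into $\pi_1(X)$, it injects into $\pi_1(V)$ or $\pi_1(W)$. This contradicts lemma \ref{lem:group}.
\end{proof}

\begin{theorem}\label{thm:twoblocks}
If $X$ contains two disjoint blocks, then every Heegaard splitting of $X$ is weakly reducible.
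\end{theorem}

\begin{proof}
Let $Y_1$ and $Y_2$ be the blocks and let $P$ be the union of their frontiers. Suppose that $X=V\cup_SW$ is strongly irreducible. By lemma \ref{lem:group} the manifold $X$ is not a compression body, so both $V$ and $W$ have at least one 1-handle.

Choose spines for $V$ and $W$, each the union of the negative boundary and a graph transverse to $P$. Their complement is a product $S\times(0,1)$. Write $S_u$ for the level $S\times\{u\}$, and suppose that the levels approach the spine of $V$ as $u\to0$. By general position we can assume that there are only finitely many tangencies between $P$ and the levels, and at most one on each level. Call $u$ regular if $S_u$ is transverse to $P$.

Let $I_V$ be the set of $u\in(0,1)$ for which $S_u$ contains a meridian of its $V$ side lying in the interior of $Y_1$ or of $Y_2$. Define $I_W$ in the same way. Both sets are open. Each level is transverse to the frontier of at least one of the two blocks, so $I_V\cup I_W=(0,1)$ by lemma \ref{lem:meridian}.

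If $I_V$ and $I_W$ intersect, then they have a regular value $u$ in common. The two meridians on $S_u$ must meet, so they lie in the same block. By lemma \ref{lem:meridian} the other block also contains a meridian of $S_u$. This is disjoint from a meridian on each side, which contradicts strong irreducibility. So $I_V\cap I_W=\emptyset$.

For small regular $u$, a small curve around the core of a 1-handle of $V$ is a meridian of the $V$ side that misses $P$. It is therefore disjoint from at least one of the blocks. That block contains a meridian of $S_u$, which by strong irreducibility is a meridian of the $V$ side. Thus $I_V$ is not empty, and in the same way $I_W$ is not empty. This is impossible, as $(0,1)$ is connected.
\end{proof}

\subsection{Dehn fillings.}

In this subsection $N$ is a one-cusped hyperbolic manifold that contains two disjoint blocks $Y_1$ and $Y_2$. The six annuli in which they meet $\bd N$ are disjoint and essential, so they have a common slope $\lambda$.

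\begin{lemma}\label{lem:cut}
Let $F\subset N$ be an incompressible surface whose boundary has slope $\lambda$. Then $N$ cut along $F$ contains two disjoint blocks, possibly in different components.
\end{lemma}

\begin{proof}
Isotope $F$ so that $\bd F$ misses $Y_1\cup Y_2$ and $F$ is transverse to the union $P$ of the frontiers. As $N$ is irreducible and both surfaces are incompressible, we can also arrange that every curve of $F\cap P$ is essential in both. Then $F\cap Y_i$ is empty or incompressible in $Y_i$, and it misses the annuli $Y_i\cap\bd N$. By lemma \ref{lem:parallel} its components are boundary parallel.

Lemma \ref{lem:collar} gives a homeomorphism $h_i$ from $Y_i$ onto a component of $Y_i$ cut along $F$. It is $\pi_1$-injective as a map into $N$, and so also as a map into $N$ cut along $F$. Each annulus of $Y_i\cap\bd N$ is either fixed by $h_i$ or sent into $F$. In both cases its image lies in the boundary of $N$ cut along $F$. So the disjoint images of $h_1$ and $h_2$ can be shrunk to blocks.
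\end{proof}

\begin{theorem}\label{thm:filling}
There is a finite set $\mathcal B$ of slopes, with $\lambda\notin\mathcal B$, that has the following property. If $\alpha\ne\lambda$ and $\Delta(\alpha,\beta)\geq2$ for all $\beta\in\mathcal B$, then $N(\alpha)$ is hyperbolic and every Heegaard splitting of $N(\alpha)$ is weakly reducible.
\end{theorem}

\begin{remark}
The treatment of a core that lies on the Heegaard surface follows the approach of Y. Moriah and H. Rubinstein \cite{MR} and of Rieck and Sedgwick \cite{RS2}. Lemma \ref{lem:cut} allows the boundary slope $\lambda$ to be left out of $\mathcal B$, and this is what will give control of the homology.
\end{remark}

\begin{proof}
Let $\mathcal B$ consist of the slopes other than $\lambda$ that are boundary slopes, or are exceptions to part (1) or part (3) of theorem \ref{thm:quoted}. Let $\alpha$ be as in the statement. Then $\alpha\notin\mathcal B\cup\{\lambda\}$, so $M=N(\alpha)$ is hyperbolic and its core $K$ is isotopic into every Heegaard surface.

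Suppose that $M=V\cup_SW$ is strongly irreducible. The genus of $S$ is at least two. We can assume that $K\subset S$ and that the attached solid torus $n(K)$ meets $S$ in an annulus. The two boundary curves of this annulus have a slope $\rho$ with $\Delta(\alpha,\rho)=1$. Hence $\rho\notin\mathcal B$, and if $\rho$ is a boundary slope then $\rho=\lambda$. Note also that $K$ does not bound a disk in $M$, since $\bd N$ is incompressible. So $K$ is essential in any surface that contains it.

Case 1: No meridian of $S$ is disjoint from $K$. Then $F=S\cap N$ is incompressible in $N$, and its components have negative Euler characteristic. Thus $\rho=\lambda$. By lemma \ref{lem:cut} there is a block in $N$ cut along $F$. But the components of this manifold are homeomorphic to the handlebodies $V$ and $W$, contradicting lemma \ref{lem:group}.

Case 2: Some meridian, say of $V$, is disjoint from $K$. Cut $V$ along a disk bounded by this meridian and keep the component that contains $K$. Repeat this for as long as possible, always using disks that miss $n(K)$. The genus drops at each step, so we arrive at a handlebody $V_0\subset V$, with $K\subset\bd V_0$, which has no meridian disjoint from $K$. The genus of $V_0$ is positive, as $K$ is essential in $\bd V_0$, and it is less than the genus of $V$.

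Let $X=\overline{M-V_0}$. If $V_0$ is shrunk into the interior of $V$, then the closure of its complement in $V$ is a compression body $C$ with at least one 1-handle. So $X$ is homeomorphic to $C\cup_SW$. Every meridian of $C$ is a meridian of $V$, and therefore this splitting of $X$ is strongly irreducible. By theorem \ref{thm:CG} the surface $\bd X$ is incompressible in $X$.

The surface $F=\bd V_0\cap N$ has slope $\rho$. It cuts $N$ into $V_0\cap N\cong V_0$ and $X\cap N\cong X$. It has no compressing disk on the first side, by the choice of $V_0$, and none on the second, as $\bd X$ is incompressible. So $F$ is incompressible in $N$.

Suppose that a component of $F$ is a boundary parallel annulus. Then $\bd V_0$ is a torus and this annulus is all of $F$. Its product region is not $X\cap N$, because $X$ is not a solid torus. So the product region is $V_0\cap N$, and $X\cong N$ contains two disjoint blocks. Otherwise $\rho$ is a boundary slope, so $\rho=\lambda$ and lemma \ref{lem:cut} gives two disjoint blocks in $N$ cut along $F$. By lemma \ref{lem:group} neither is in the handlebody $V_0\cap N$. So once more $X$ contains two disjoint blocks. As $X$ has a strongly irreducible splitting, this contradicts theorem \ref{thm:twoblocks}.
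\end{proof}

\section{Examples}\label{sec:examples}

It remains to find one-cusped hyperbolic manifolds with two disjoint blocks. Two copies of $Y$ are enough to produce homology spheres. To get other homology groups we allow further pieces.

\subsection{Gluing tangle exteriors.}

Let $L$ be a closed 3-manifold. Take two disjoint properly embedded arcs in $B\# L$, one from NW to NE and one from SW to SE, and let $E$ be their exterior. The curves $c_j$, the annuli $A_j$ and the pairs of pants $P^\pm$ in $\bd E$ are defined as they were for $Y$. Again $c_3$ is null-homologous, and the quotient of $H_1(E)$ by the classes of $c_1$ and $c_2$ is $H_1(L)$.

\begin{defn}
The exterior $E$ is a \textbf{piece} for $L$ if it is irreducible, $\bd E$ is incompressible, and every incompressible annulus or torus in $E$ that is disjoint from $\C$ is boundary parallel.
\end{defn}

By lemma \ref{lem:parallel} and corollary \ref{cor:incompressible}, $Y$ is a piece for $S^3$. There is also a piece for every $L$. Indeed R. Myers \cite[Theorem 1.1]{My} showed that a non-empty proper 1-manifold in a 3-manifold, which meets each boundary sphere at least twice, is homotopic relative to its ends to one whose exterior is irreducible, has incompressible boundary and contains no essential annulus or torus.

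Let $n\geq2$ and let $E_i$ be a piece for $L_i$, where the index $i$ is taken modulo $n$. Assume that $E_1$ and $E_2$ are copies of $Y$. Write $A_j^i$ and $P_i^\pm$ for the annuli and pants of $E_i$. For each $i$, glue $P_i^+$ to $P_{i+1}^-$ by an orientation reversing homeomorphism which does \emph{not} match the boundary curve on $A_3^i$ with the boundary curve on $A_3^{i+1}$. Call the resulting manifold $N$, and let $P_i\subset N$ be the image of $P_i^+$.

\begin{lemma}\label{lem:homology}
The boundary of $N$ is a single torus. Let $\lambda$ be the slope of $\bd P_1$ and let $\mu$ be a slope with $\Delta(\mu,\lambda)=1$. Then, for every integer $q$,
$$H_1(N(\mu+q\lambda))\cong H_1(L_1)\oplus\dots\oplus H_1(L_n).$$
\end{lemma}

\begin{proof}
Let $u$, $v$ and $w$ be the boundary curves of $P_i$, where $u$ lies on $A_3^i$ and $v$ lies on $A_3^{i+1}$. Then $A_2^{i+1}$ joins $u$ to $w$ and $A_1^i$ joins $w$ to $v$. So the annuli are joined end to end in the order
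$$\dots,\ A_3^i,\ A_2^{i+1},\ A_1^i,\ A_3^{i+1},\ \dots$$
and they form one torus. A curve running once along this chain crosses $P_i$ at $u$, $w$ and $v$ with alternating signs. Hence $\mu$ has algebraic intersection number $\pm1$ with $P_i$.

All the core curves of the annuli are parallel to $\lambda$, and $c_3$ is null-homologous in each piece. So all of them vanish in $H_1(N)$. The homology of each $P_i$ is generated by its boundary curves, so the gluing imposes no further relations on the groups $H_1(E_i)$. The Mayer--Vietoris sequence therefore gives an exact sequence
$$0\to H_1(L_1)\oplus\dots\oplus H_1(L_n)\to H_1(N)\to\Z\to0,$$
where the map to $\Z$ is intersection number with $P_1$. The class $\mu+q\lambda$ is sent to a generator of $\Z$, and the result follows.
\end{proof}

\begin{lemma}\label{lem:hyperbolic}
The manifold $N$ is a one-cusped hyperbolic manifold and it contains two disjoint blocks, whose annuli have slope $\lambda$.
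\end{lemma}

\begin{proof}
The pieces are irreducible and are glued along incompressible surfaces. So $N$ is irreducible, and the $P_i$ and the $E_i$ are $\pi_1$-injective in $N$. Removing thin product neighbourhoods of the $P_i$ from $E_1$ and $E_2$ leaves two disjoint blocks. A parallel copy of $\bd E_1$ is a closed incompressible surface of genus two in $N$. As $N$ has boundary, it follows that $N$ is not Seifert fibered. In particular it is not a solid torus, so $\bd N$ is incompressible.

Let $T\subset N$ be an incompressible torus, isotoped to meet $\bigcup P_i$ in as few curves as possible. These curves are essential in both surfaces, so each is parallel in $P_i$ to a curve of $\bd P_i$. The torus cannot lie in a single piece, since it would be parallel to a surface of genus two. Thus $T$ meets the pieces in incompressible annuli disjoint from $\C$. Each of them is parallel to an annulus $R$ in the boundary of its piece, and by lemma \ref{lem:collar} the product regions in a piece are nested or disjoint.

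If some $R$ were contained in a pair of pants, then pushing $T$ across an innermost such product region would reduce the number of curves. So each $R$ is the union of one annulus $A_j^i$ and collars of its two boundary curves in the adjacent pants. We can therefore isotope $T$, across these collars and product regions, into a regular neighbourhood of the union of the $A_j^i$. This is a collar of $\bd N$, so $T$ is boundary parallel. By Thurston's hyperbolisation theorem for Haken manifolds \cite{Th}, the interior of $N$ has a complete hyperbolic metric of finite volume.
\end{proof}

By theorem \ref{thm:twoblocks}, $N$ is already a cusped hyperbolic manifold with no strongly irreducible Heegaard splitting.

\subsection{Closed manifolds.}

\begin{proof}[Proof of theorem \ref{thm:main}]
Let $L$ be a connected sum of lens spaces and copies of $S^2\times S^1$ with $H_1(L)\cong G$. Construct $N$ from two copies of $Y$ and one piece for $L$. If $G$ is trivial the third piece can be left out. By lemma \ref{lem:hyperbolic}, theorem \ref{thm:filling} applies to $N$ and gives a finite set $\mathcal B$ of slopes.

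Let $\alpha_q=\mu+q\lambda$. Each $\beta\in\mathcal B$ is different from $\lambda$, so $\Delta(\alpha_q,\beta)\to\infty$ as $|q|\to\infty$. Thus for all but finitely many $q$ the manifold $M_q=N(\alpha_q)$ is hyperbolic and all of its Heegaard splittings are weakly reducible. By lemma \ref{lem:homology} we have $H_1(M_q)\cong G$. By part (1) of theorem \ref{thm:quoted} the length of the shortest closed geodesic in $M_q$ tends to zero. So by Mostow rigidity the $M_q$ fall into infinitely many homeomorphism classes.
\end{proof}

\end{document}
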